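\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Maximum Rate of Unitary-Weight, Single-Symbol Decodable STBCs of Arbitrary Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karmakar, Srinath and Rajan proved that a square, unitary-weight, single-symbol decodable (SSD) space-time block code (STBC) for $2^a$ antennas has rate at most $\frac{a}{2^{a-1}}$, and asked what happens for rectangular codes. This paper removes the restriction on the delay. For all sufficiently large $n$, a unitary-weight SSD code for $n$ antennas is shown to have rate at most $\frac{2n}{3n-4}$ complex symbols per channel use, whatever its delay. Full-diversity codes meet this bound for even $n$ and come within $O(n^{-2})$ of it for odd $n$. The codewords are not assumed to have orthogonal columns, and no relation is assumed between the two weight matrices of a symbol. For every $n\geq5$ the rate is shown to be at most $\frac67$, which is the exact maximum for five and six antennas. Finally, non-unitary weight matrices and decoding groups of $\lambda$ real symbols are allowed. Provided each group contains one matrix of large stable rank, the maximum rate is shown to tend to $\frac12$ for $\lambda=1$, to $\frac23$ for $\lambda=2$ and to $\frac\lambda4$ for every $\lambda\geq3$.
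\end{abstract}

\section{Introduction}

Complex orthogonal designs (CODs) \cite{Ala}, \cite{TJC} allow each symbol to be decoded separately, at a cost in rate that depends strongly on the delay. For $2^a$ antennas, square CODs have rate at most $\frac{a+1}{2^a}$ \cite{TiH}. In contrast, Liang \cite{Lia} constructed rectangular CODs of rate $\frac{m+1}{2m}$ for $2m-1$ and $2m$ antennas, and proved them optimal among designs without linear processing. Wang and Xia \cite{WaX} showed that, even with linear processing, the rate is at most $\frac34$ for more than two antennas.

Single-symbol decodable (SSD) codes form a larger class. It includes the co-ordinate interleaved orthogonal designs (CIODs) \cite{KhR} and the minimum-decoding-complexity quasi-orthogonal designs \cite{YGT}, \cite{WWX}. Karmakar, Srinath and Rajan \cite{KSR} showed that the maximum rate of a $2^a\times2^a$ SSD code with unitary weight matrices is $\frac{a}{2^{a-1}}$. Bounds for square unitary-weight codes with larger decoding groups are given in \cite{RaR}, \cite{BaR}, and constructions with large groups in \cite{NaR}.

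These bounds are obtained by turning one weight matrix into the identity, after which others generate a Clifford algebra. This step is not available for rectangular codes, and much higher rates do occur. The rectangular CIODs of Khan, Rajan and Lee \cite{KRL}, \cite{KhR} have rate $\frac67$ for five and six antennas and rate above $\frac23$ for any number of antennas. Upper bounds for rectangular codes, for non-unitary weight matrices and for multi-symbol decoding are posed as problems in \cite{KSR}.

The results of this paper hold for every delay and are listed below.
\begin{itemize}
\item For all sufficiently large $n$, a unitary-weight SSD code for $n$ antennas has rate at most $\frac{2n}{3n-4}$ (Theorem~\ref{thm1}). This is the exact maximum when $n$ is even, and in particular when $n=2^a$. The codes that meet it are those of \cite{KRL} after a change of variables; what is new is the converse.
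\item For every $n\geq5$ the rate is at most $\frac67$, and this is the exact maximum for $n=5,6$ (Theorem~\ref{thm2}). The bound also covers the non-unitary-weight, full-diversity codes studied in \cite{KhR}.
\item For codes decodable in groups of $\lambda$ real symbols, the maximum rate tends to $\lambda/\min(\lambda+1,4)$ (Theorem~\ref{thm3}). Here unitarity is replaced by the condition that each group contains one matrix whose stable rank tends to infinity.
\end{itemize}

Section~\ref{sec2} fixes the model. Section~\ref{sec3} gives a normalization that works for rectangular codes and recalls the construction. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec4} and Theorem~\ref{thm3} in Section~\ref{sec5}. Section~\ref{sec6} states what is left unproved.

\textit{Notations}: We write $j=\sqrt{-1}$, $\langle y,z\rangle=y^Hz$ and $x_+=\max(x,0)$. The Euclidean and Frobenius norms are $\|\cdot\|$, and the largest singular value is $\|\cdot\|_{\rm op}$. A bar denotes entrywise conjugation and $\adj$ the adjugate. For Hermitian $M$, we put $M[h]=h^HMh$. The numbers of positive and negative eigenvalues of a Hermitian form $\phi$ are $n_+(\phi)$ and $n_-(\phi)$. For a random variable $f$, $\|f\|_{L^p}=(\E|f|^p)^{1/p}$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

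\section{System Model}\label{sec2}

A codeword $S\in\mathbb{C}^{T\times n}$ is sent from $n$ antennas in $T$ time slots, and $T$ is called the \emph{delay}. The receiver observes $Y=SH+N$, where the quasi-static Rayleigh fading matrix $H$ is known to it and $N$ is white Gaussian noise. Maximum-likelihood (ML) decoding minimizes $\|Y-SH\|^2$.

\begin{definition}
Matrices $A,B\in\mathbb{C}^{T\times n}$ are \emph{Hurwitz--Radon (HR) orthogonal} if $A^HB+B^HA=0$, or equivalently, if $\re\langle Ah,Bh\rangle=0$ for all $h\in\mathbb{C}^n$.
\end{definition}

\begin{definition}
Consider a code with codewords
\[
S=\sum_{i=1}^g\sum_{u=1}^\lambda x_{iu}A_{iu},\qquad x_{iu}\in\mathbb{R},
\]
whose \emph{weight matrices} $A_{iu}$ are linearly independent over $\mathbb{R}$ and whose $g$ groups of symbols are encoded independently. Its \emph{rate} is $\frac{\lambda g}{2T}$. It is \emph{$\lambda$-real-symbol decodable} if $A_{iu}$ and $A_{lv}$ are HR-orthogonal whenever $i\neq l$. It has \emph{full diversity} if the difference of any two distinct codewords has rank $n$.
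\end{definition}

\subsection{Single-Symbol Decodable Codes}

HR-orthogonality between groups is the condition under which the ML metric splits into one term per group \cite{KhR}. An \emph{SSD code} is the case $\lambda=2$. We then write $k$ for $g$ and
\[
S=\sum_{i=1}^k(x_{iI}A_{iI}+x_{iQ}A_{iQ}),
\]
so that the rate is $k/T$. The code is \emph{unitary-weight} if
\begin{equation}\label{uw}
A_{iI}^HA_{iI}=A_{iQ}^HA_{iQ}=I_n,\qquad 1\leq i\leq k.
\end{equation}
For $T=n$ these are the codes of \cite{KSR} together with the square CODs. We denote by $R^*(n)$ the supremum, over all delays, of the rates of unitary-weight SSD codes for $n$ antennas.

\section{Unitary-Weight SSD Codes of Arbitrary Delay}\label{sec3}

We normalize by rotating each symbol through $\pi/4$. The same rotation is used in \cite{KSR} to compare coding gains with those of CIODs.

\begin{lemma}\label{normal}
For a unitary-weight SSD code, the $2k$ matrices $\frac12(A_{iI}\pm A_{iQ})$ are nonzero and pairwise HR-orthogonal. The two matrices $B,B'$ belonging to one symbol satisfy $B^HB+B'^HB'=I_n$.
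\end{lemma}

\begin{IEEEproof}
They are nonzero by linear independence. Matrices of different symbols are HR-orthogonal by linearity. For one symbol, \eqref{uw} gives
\[
B^HB'+B'^HB=\tfrac12(A_{iI}^HA_{iI}-A_{iQ}^HA_{iQ})=0,\qquad
B^HB+B'^HB'=\tfrac12(A_{iI}^HA_{iI}+A_{iQ}^HA_{iQ})=I_n.
\]
\end{IEEEproof}

The Gram matrices $B^HB$ of different symbols can have different spectra and need not commute. This is the main difficulty in the converse. The next lemma is the construction of \cite{KRL}, written with unitary weights.

\begin{lemma}\label{constr}
Let $n\geq3$ and $m=\lceil n/2\rceil$. There is a full-diversity, unitary-weight SSD code of rate $\frac{2m}{3m-2}$ for $n$ antennas.
\end{lemma}

\begin{IEEEproof}
Let $\Theta_1$ be a stack of Alamouti blocks. Let $\Theta_2$ be a stack of copies of Liang's COD for $n-2$ antennas, which has rate $\frac{m}{2(m-1)}$. Choose the numbers of copies so that each stack carries $k$ real variables. The stacks then have $k/2$ and $k(m-1)/m$ rows. Put
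\[
S=\diag\big(\Theta_1(x_{1I}+x_{1Q},\ldots,x_{kI}+x_{kQ}),\ \Theta_2(x_{1I}-x_{1Q},\ldots,x_{kI}-x_{kQ})\big).
\]
Then $T/k=\frac32-\frac1m$ and
\[
S^HS=\sum_{i=1}^k\diag\big((x_{iI}+x_{iQ})^2I_2,\ (x_{iI}-x_{iQ})^2I_{n-2}\big).
\]
So the code is SSD and satisfies \eqref{uw}. It has full diversity for any constellation whose nonzero differences satisfy $|\Delta x_I|\neq|\Delta x_Q|$, such as a generically rotated QAM.
\end{IEEEproof}

\section{Upper Bounds on the Rate of Unitary-Weight SSD Codes}\label{sec4}

\subsection{The Maximum Rate for a Large Number of Antennas}

From now on, $h\in\mathbb{C}^n$ has independent $\mathcal{N}_{\mathbb{C}}(0,1)$ entries. We use the following known facts, whose constants do not depend on $n$.

\begin{lemma}\label{gauss}
Let $M,N$ be Hermitian, and let $f\neq0$ be a real polynomial of degree at most $6$ in the real and imaginary parts of $h$.
\begin{enumerate}
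\item $\E M[h]=\tr M$, \ $\E\,M[h]N[h]=\tr M\tr N+\tr(MN)$, and
\[
\E\,M[h]^2N[h]=\big((\tr M)^2+\|M\|^2\big)\tr N+2\tr M\tr(MN)+2\tr(M^2N).
\]
\item $\|f\|_{L^p}\leq C\|f\|_{L^2}$ for $p\leq12$.
\item $\Pr(|f|\leq x\|f\|_{L^2})\leq Cx^{1/6}$ for $x>0$.
\item Let $\Psi$ be smooth, with $\Psi$ and its gradient of polynomial growth, and put $\partial_M\Psi=\frac12\frac{d}{dx}\Psi(h+xMh)|_{x=0}$. Then $\E[(M[h]-\tr M)\Psi]=\E\,\partial_M\Psi$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Parts 1 and 2 are Wick's formula and hypercontractivity \cite{Jan}. Part 3 is the Carbery--Wright inequality \cite{CaW}. Part 4 is integration by parts against the density $\pi^{-n}e^{-\|h\|^2}$.
\end{IEEEproof}

By part 1, $M[h]$ has variance $\|M\|^2$, and
\begin{equation}\label{four}
\E\,M[h]^2D[h]\leq4\,\E\,M[h]^2\qquad\text{if } D\succeq0,\ \tr D=1.
\end{equation}
We also use Bessel's inequality in the following form. If $z_1,z_2,\ldots$ have norm at most $1$ and are pairwise orthogonal for $\re\langle\cdot,\cdot\rangle$, then applying it to $y$ and to $jy$ gives
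\begin{equation}\label{bessel}
\sum_u|\langle z_u,y\rangle|^2\leq2\|y\|^2 .
\end{equation}

The next lemma supplies a test function for bounding $\E(G[h]^2/D[h])$ from below.

\begin{lemma}\label{test}
Let $D\succeq0$ with $\tr D=1$, and let $G$ be Hermitian with $\|G\|=1$. There is a real function $F$ of $h$ with $\E F^2\leq1$ and
\[
\E\big[2F\,G[h]-F^2D[h]\big]\geq\frac34-\frac14\tr(DG^2)+\frac1{500}.
\]
\end{lemma}

\begin{IEEEproof}
By unitary invariance, take $D=\diag(d_1,\ldots,d_n)$. The variables $\xi_i=|h_i|^2$ are independent and exponential with mean $1$, so that $\E\,\xi_i^be^{-\beta\xi_i}=b!\,(1+\beta)^{-b-1}$. Put
\[
f(\xi)=\tfrac32-\tfrac52e^{-2\xi/3},\qquad \psi_{il}=\tfrac32e^{-(\xi_i+\xi_l)/4},\qquad
F=\sum_iG_{ii}f(\xi_i)+\sum_{i\neq l}G_{il}\bar h_ih_l\psi_{il}.
\]
Direct calculation gives
\[
\E f=0,\qquad \E\,\xi f=\tfrac35,\qquad \E f^2=\tfrac37,\qquad \E\,\xi f^2=\tfrac{171}{245},
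\]
\[
\E\,\xi_i\xi_l\psi_{il}=\tfrac{384}{625},\qquad \E\,\xi_i\xi_l\psi_{il}^2=\tfrac49,\qquad \E\,\xi_i^2\xi_l\psi_{il}^2=\tfrac{16}{27}.
\]
Expand $\E F^2$ and $\E[2FG[h]-F^2D[h]]$ as quadratic forms in the entries of $G$. After averaging over the phases of the $h_i$, an off-diagonal entry $G_{il}$ survives only in the product $G_{il}G_{li}$. The products $G_{ii}G_{ll}$ with $i\neq l$ have coefficient zero, because $\E f=0$ and $D[h]$ is linear in the $\xi_i$. Hence $\E F^2\leq\frac49$. In the second form, the coefficient of $G_{ii}^2$ is
\[
\tfrac65-\tfrac37(1-d_i)-\tfrac{171}{245}d_i\ \geq\ \tfrac34-\tfrac14d_i+\tfrac1{500}.
\]
For an ordered pair $i\neq l$, with $d=d_i+d_l$, the coefficient of $|G_{il}|^2$ is
\[
\tfrac{768}{625}-\tfrac49(1-d)-\tfrac{16}{27}d\ \geq\ \tfrac34-\tfrac18d+\tfrac1{500}.
\]
Both inequalities are affine in a variable lying in $[0,1]$, and both hold at $0$ and at $1$. The lemma follows since $\sum_{i,l}|G_{il}|^2=1$ and $\tr(DG^2)=\frac12\sum_{i,l}(d_i+d_l)|G_{il}|^2$.
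\end{IEEEproof}

The following lemma is the main step. It says that a matrix whose energy is spread over many directions costs almost one time slot, that any other matrix costs at least half a slot, and that these costs add.

\begin{lemma}\label{key}
There are absolute constants $\epsilon,\eta>0$ with the following property. Let $B_1,\ldots,B_K\in\mathbb{C}^{T\times n}$ be pairwise HR-orthogonal with $\|B_u\|=1$. Put $D_u=B_u^HB_u$ and $p_u=\tr D_u^2$. If $\mathcal{F}$ is a set of indices with $p_u\leq\eta$ for all $u\in\mathcal{F}$, then
\begin{equation}\label{keyeq}
T\geq\sum_{u\in\mathcal{F}}\frac1{1+2p_u}+\sum_{u\notin\mathcal{F}}\Big(\frac12+\frac\epsilon4(1-2p_u)_+^2\Big).
\end{equation}
\end{lemma}

\begin{IEEEproof}
For $u\neq v$ write $B_u^HB_v=jG_{uv}$. Then $G_{uv}$ is Hermitian and $G_{vu}=-G_{uv}$. Almost surely all the $D_u[h]$ are positive, and we put
\[
s_{uv}=G_{uv}[h],\qquad q_{uv}=\|G_{uv}h\|^2,\qquad \theta_{uv}=D_u[h]/D_v[h].
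\]
Apply \eqref{bessel} to the unit vectors $z_v=B_vh/\sqrt{D_v[h]}$. Taking $y=B_uh$, and then summing over the columns $y$ of $B_u$, gives respectively
\[
D_u[h]+\sum_{v\neq u}\frac{s_{uv}^2}{D_v[h]}\leq2D_u[h],\qquad
\frac{\|D_uh\|^2}{D_u[h]}+\sum_{v\neq u}\frac{q_{uv}}{D_v[h]}\leq2 .
\]
Multiplying by $D_u[h]$ and taking expectations, we get
\begin{equation}\label{budget}
\sum_{v\neq u}\E\,\theta_{uv}s_{uv}^2\leq1+p_u,\qquad \sum_{v\neq u}\E\,\theta_{uv}q_{uv}\leq2-p_u .
\end{equation}
The first bound is the better one when $p_u<\frac12$. Each index will use its own mixture of the two. Define
\[
(w_u,\mu_u)=\begin{cases}\big(\frac1{1+2p_u},\,1\big),&u\in\mathcal{F},\\[2pt]
\big(\frac12,\,\epsilon(1-2p_u)_+\big),&u\notin\mathcal{F},\end{cases}
\qquad
L_{uv}=w_u^2\,\E\,\theta_{uv}\big(\mu_us_{uv}^2+(1-\mu_u)q_{uv}\big).
\]
We shall prove that
\begin{equation}\label{pair}
L_{uv}+L_{vu}\geq2w_uw_v\|G_{uv}\|^2\qquad\text{for all }u\neq v.
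\end{equation}
Granting this, \eqref{budget} shows that $Z=\sum_uw_uB_uB_u^H$ satisfies
\[
\|Z\|^2=\sum_uw_u^2p_u+\sum_{u\neq v}w_uw_v\|G_{uv}\|^2
\leq\sum_uw_u^2p_u+\sum_{u\neq v}L_{uv}\leq\sum_uw_u^2\big(2-\mu_u(1-2p_u)\big).
\]
As in the Welch bound \cite{Wel}, $\|I_T-Z\|^2\geq0$ gives $T\geq2\sum_uw_u-\|Z\|^2$, and \eqref{keyeq} follows.

It remains to prove \eqref{pair}. We fix $u,v$ and drop the subscripts of $G,s,q,\theta$. The argument uses only that $G$ is Hermitian and that $D_u,D_v$ are positive semidefinite of trace $1$. So we may scale $G$ to have $\|G\|=1$, and then $\E s^2\geq1$ and $\E q=1$.

\smallskip
\noindent\textit{Claim 1}: \eqref{pair} holds if $u,v\in\mathcal{F}$.

Indeed, $L_{uv}+L_{vu}=\E(w_u^2\theta+w_v^2\theta^{-1})s^2\geq2w_uw_v$.

\smallskip
\noindent\textit{Claim 2}: If $\epsilon$ is small enough, \eqref{pair} holds for $u,v\notin\mathcal{F}$.

Assume $\mu_u\geq\mu_v$, and put $M=D_u-D_v$ and $\nu=\|M\|$. Since $|p_u-p_v|\leq2\nu$, we have $\mu_u-\mu_v\leq4\epsilon\nu$. Regrouping terms,
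\begin{equation}\label{regroup}
4(L_{uv}+L_{vu})=\mu_v\E(\theta+\theta^{-1})s^2+(1-\mu_u)\E(\theta+\theta^{-1})q+(\mu_u-\mu_v)\E(\theta s^2+\theta^{-1}q).
\end{equation}
We must show that this is at least $2$. That is clear if $\nu=0$, so let $\nu>0$. The first expectation is at least $2$. For the second, the Cauchy--Schwarz inequality gives
\[
\E(\theta+\theta^{-1})q-2=\E\frac{M[h]^2q}{D_u[h]D_v[h]}\geq\frac{(\E\,M[h]^2q)^2}{\E\,M[h]^2qD_u[h]D_v[h]}\geq c\nu^2 .
\]
Here $\E\,M[h]^2q\geq\nu^2$ by Lemma~\ref{gauss}(1), because $\tr M=0$. The denominator is at most $C\nu^2$ by H\"older's inequality and Lemma~\ref{gauss}(2).

The third term is present only if $\mu_u>0$, that is, $p_u<\frac12$. In that case $\det(I+xD_u)\geq1+x+\frac{1-p_u}{2}x^2\geq(1+\frac x2)^2$ for $x\geq0$, so that
\[
\E\,D_u[h]^{-3/2}=\frac1{\Gamma(3/2)}\int_0^\infty\frac{x^{1/2}\,dx}{\det(I+xD_u)}\leq C.
\]
Put $z=M[h]/D_u[h]$. Then $\theta^{-1}=1-z$ and $\theta\geq2-\theta^{-1}=1+z$. H\"older's inequality with exponents $\frac32,6,6$ and Lemma~\ref{gauss}(2) give $\E|z|s^2\leq C\nu\,\E s^2$ and $\E|z|q\leq C\nu$. Therefore
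\[
\E\,\theta s^2\geq(1-C\nu)_+\E s^2\geq1-C\nu,\qquad \E\,\theta^{-1}q\geq1-C\nu .
\]
The three coefficients in \eqref{regroup} are nonnegative and add up to $1$. So \eqref{regroup} is at least $2+(1-\epsilon)c\nu^2-C\epsilon\nu^2$, which is at least $2$ for small $\epsilon$. We fix such an $\epsilon\leq\frac1{500}$.

\smallskip
\noindent\textit{Claim 3}: If $\eta$ is small enough, \eqref{pair} holds for $u\in\mathcal{F}$, $v\notin\mathcal{F}$.

Put $\gamma=\tr(D_vG^2)\in[0,1]$. By Lemma~\ref{gauss}, $\|D_u[h]-1\|_{L^4}\leq C\sqrt\eta$. Using $1/x\geq2-x$, we obtain
\begin{equation}\label{small}
\E\,\theta^{-1}q\geq\E\,qD_v[h]\,(2-D_u[h])\geq1+\gamma-C\sqrt\eta .
\end{equation}
Next, let $\chi=\min(D_u[h],1)$. For any real function $F$,
\[
\theta s^2\geq\chi s^2/D_v[h]\geq\chi\,(2Fs-F^2D_v[h])\geq2\chi Fs-F^2D_v[h].
\]
As $\|1-\chi\|_{L^4}\leq C\sqrt\eta$ and $\|s\|_{L^4}\leq C\|s\|_{L^2}$, this gives
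\[
\E\,\theta s^2\geq\E\big[2Fs-F^2D_v[h]\big]-C\sqrt\eta\,\|s\|_{L^2}\|F\|_{L^2}.
\]
If $\E s^2\geq8$, take $F=s/4$. Then \eqref{four} gives $\E\,\theta s^2\geq\frac18\E s^2\geq1$ for small $\eta$. If $\E s^2<8$, take $F$ from Lemma~\ref{test}. In both cases,
\begin{equation}\label{big}
\E\,\theta s^2\geq\tfrac34-\tfrac\gamma4+\tfrac1{500}-C\sqrt\eta .
\end{equation}
Since $1-4\eta\leq w_u^2\leq1$, \eqref{small} and \eqref{big} yield
\[
L_{uv}+L_{vu}\geq w_u^2\,\E\,\theta s^2+\tfrac{1-\epsilon}4\,\E\,\theta^{-1}q\geq1+\tfrac1{500}-\tfrac\epsilon2-C\sqrt\eta .
\]
For small $\eta$ this is at least $1\geq w_u=2w_uw_v$. The three claims prove \eqref{pair}.
\end{IEEEproof}

\begin{theorem}\label{thm1}
There is an absolute constant $n_0$ such that, for $n\geq n_0$ and every $T$, a $T\times n$ unitary-weight SSD code in $k$ complex symbols satisfies
\[
\frac kT\leq\frac{2n}{3n-4}.
\]
Consequently $R^*(n)=\frac{2n}{3n-4}$ for even $n\geq n_0$. For odd $n\geq n_0$,
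\[
0\leq\frac{2n}{3n-4}-R^*(n)\leq\frac8{(3n-1)(3n-4)} .
\]
\end{theorem}

\begin{IEEEproof}
Take $n_0=\max(2/\eta,72/\epsilon)$. We apply Lemma~\ref{key} to the $2k$ matrices of Lemma~\ref{normal}, scaled to unit norm. Before scaling, the two matrices of a symbol have Gram matrices $\Delta$ and $I_n-\Delta$, labelled so that $t=\tr\Delta\leq n/2$. Put $\sigma=\tr\Delta^2\leq t$. The two values of $p_u$ for this symbol are
\[
p=\frac\sigma{t^2}\leq\frac1t,\qquad p'=\frac{n-2t+\sigma}{(n-t)^2}\leq\frac1{n-\sigma}\leq\frac2n\leq\eta ,
\]
where we used $(n-\sigma)(n-2t+\sigma)=(n-t)^2-(t-\sigma)^2$. Let $\mathcal{F}$ consist of the second matrix of each symbol. The contribution of the symbol to \eqref{keyeq} is then at least
\begin{equation}\label{contrib}
\frac32-\frac2{n+2-\sigma}+\frac\epsilon4(1-2p)_+^2 .
\end{equation}

We show that \eqref{contrib} is at least $\frac32-\frac2n$. This is clear if $\sigma\leq2$. Otherwise $t>2$, and we put $\tau=\min(t-2,1)$. Then $1-2p\geq1-2/t\geq\tau/3$. Moreover,
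\[
\sigma-2\leq n\tau^2/2 .
\]
For $t\geq3$ this follows from $\sigma\leq n/2$. For $t<3$, the eigenvalues of $\Delta$ lie in $[0,1]$ and add up to $2+\tau$. By convexity their sum of squares is largest at $(1,1,\tau,0,\ldots,0)$, so $\sigma\leq2+\tau^2$. Hence
\[
\frac2{n+2-\sigma}-\frac2n\leq\frac{4(\sigma-2)}{n^2}\leq\frac{2\tau^2}n\leq\frac{\epsilon\tau^2}{36}\leq\frac\epsilon4(1-2p)^2,
\]
as required. Summing over the symbols gives $T\geq k(\frac32-\frac2n)$. The remaining statements follow from Lemma~\ref{constr}.
\end{IEEEproof}

\subsection{A Bound for Every $n\geq5$}

The constant $n_0$ obtained above is large. For few antennas we count signs of eigenvalues instead of estimating norms. Fix a $3\times3$ array of vectors $t_{qp}\in\mathbb{C}^n$. For a Hermitian matrix $D$, define a Hermitian form on $\mathbb{C}^{3\times3}$ by
\[
\phi_D(x)=\sum_{p,q,p',q'}\bar x_{pq}\,x_{p'q'}\;t_{q'p}^HD\,t_{qp'} .
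\]

\begin{lemma}\label{inertia}
If $B_1,\ldots,B_K\in\mathbb{C}^{T\times n}$ are pairwise HR-orthogonal and $D_u=B_u^HB_u$, then
\[
\sum_un_+(\phi_{D_u})\leq12T,\qquad \sum_un_-(\phi_{D_u})\leq6T .
\]
\end{lemma}

\begin{IEEEproof}
For $x^1,\ldots,x^K\in\mathbb{C}^{3\times3}$, define two arrays of vectors in $\mathbb{C}^T$ by
\[
Y_{qq'}=\sum_{u,p}x^u_{pq'}\,B_ut_{qp},\qquad Y'_{pp'}=\sum_{u,q}x^u_{p'q}\,\overline{B_ut_{qp}} .
\]
Both are complex linear in the $x^u$. Expanding,
\[
\sum_{q,q'}\langle Y_{q'q},Y_{qq'}\rangle+\sum_{p,p'}\langle Y'_{p'p},Y'_{pp'}\rangle
=\sum\bar x^u_{pq}\,x^v_{p'q'}\;t_{q'p}^H(B_u^HB_v+B_v^HB_u)t_{qp'}=2\sum_u\phi_{D_u}(x^u).
\]
Each form on the left is the squared norm of the symmetric part of an array minus that of its skew-symmetric part. So it has $6T$ positive and $3T$ negative eigenvalues. Composition with a linear map cannot increase either count.
\end{IEEEproof}

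\begin{lemma}\label{array}
Given finitely many nonzero matrices $D\succeq0$, the array can be chosen so that $n_+(\phi_D)\geq8$ for those of rank at least $3$ and $n_+(\phi_D)\geq6$ for the others.
\end{lemma}

\begin{IEEEproof}
Choose generic $e_1,e_2,e_3\in\mathbb{C}^n$, so that the $3\times3$ matrix $(e_i^HDe_l)$ is positive definite for each given $D$ of rank at least $3$. Start with $t_{qp}=\sum_l\varepsilon_{qpl}e_l$, where $\varepsilon$ is the alternating symbol. The next computation is the Hodge index theorem for constant $(1,1)$-forms on $\mathbb{C}^3$.

For $z\in\mathbb{C}^3$ let $K(z)_{qp}=\sum_l\varepsilon_{qpl}z_l$. For $D$ of rank at least $3$, write $(e_i^HDe_l)=\sum_{b=1}^3\bar f_bf_b^{\mathsf T}$, where $f_1,f_2,f_3$ is a basis of $\mathbb{C}^3$. Then
\[
\phi_D(x)=\sum_b\tr\big(\overline{K(f_b)x}\,K(f_b)x\big).
\]
We have $M^{\mathsf T}K(z)M=K(\adj(M)z)$, and there is an invertible $M$ whose adjugate has columns $f_1,f_2,f_3$. Substituting $y=MxM^H$ therefore replaces the $f_b$ by the standard basis:
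\[
\phi_D(x)=\sum\varepsilon_{q'pb}\,\varepsilon_{qp'b}\,\bar y_{pq}\,y_{p'q'}=\|y\|^2-|\tr y|^2 .
\]
So $n_+(\phi_D)=8$, and the inequality $n_+(\phi_D)\geq8$ persists under small changes of the array.

Now let $D$ have rank $1$ or $2$. The determinant of $\phi_D$ is a polynomial in the real and imaginary parts of the array. It is not identically zero, since $t_{qp}=\delta_{qp}e$ with $D[e]>0$ gives the nondegenerate form $D[e]\tr(\bar xx)$. After a small change of the array, all these forms are therefore nondegenerate. Write $D=L^HL$ with $L$ of size $2\times n$, and let $U_1,\ldots,U_4$ be the weight matrices of the Alamouti code. Lemma~\ref{inertia}, applied to $U_1L,\ldots,U_4L$ with $T=2$, gives $n_-(\phi_D)\leq3$. Hence $n_+(\phi_D)\geq6$.
\end{IEEEproof}

\begin{theorem}\label{thm2}
For $n\geq5$, every unitary-weight SSD code has rate at most $\frac67$. The same is true of every full-diversity SSD code whose $2k$ weight matrices are pairwise HR-orthogonal. Both bounds are attained for $n=5$ and $n=6$.
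\end{theorem}

\begin{IEEEproof}
In both cases we have $2k$ nonzero, pairwise HR-orthogonal matrices, and the two Gram matrices $D,D'$ of each symbol have a positive definite sum. In the first case this is Lemma~\ref{normal}. In the second, it holds because a codeword difference in one symbol has Gram matrix $x^2D+y^2D'$ with $x,y$ real. As $n\geq5$, one of $D,D'$ has rank at least $3$. Lemmas~\ref{inertia} and~\ref{array} give $(8+6)k\leq12T$. Equality holds for the code of Lemma~\ref{constr} with $m=3$, and for the same code written in the variables $x_{iI}\pm x_{iQ}$.
\end{IEEEproof}

\section{Non-Unitary Weights and Multi-Symbol Decoding}\label{sec5}

The \emph{stable rank} of a nonzero matrix $A$ is $\|A\|^2/\|A\|_{\rm op}^2$. We say that a code has \emph{stable rank at least $r$} if the real span of the weight matrices of each group contains a matrix of stable rank at least $r$. Nothing further is required of the other matrices in the group. Unitary-weight codes and CIODs have stable rank $n$.

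\begin{theorem}\label{thm3}
A $\lambda$-real-symbol decodable code with $g$ groups, delay $T$ and stable rank at least $r\geq1$ satisfies
\[
\frac Tg\geq\frac{\min(\lambda+1,4)}2-Cr^{-1/50}.
\]
For fixed $\lambda$, the supremum of the rates of such codes tends to $\lambda/\min(\lambda+1,4)$ as $r\to\infty$. The limit is the same if full diversity is required.
\end{theorem}

\begin{IEEEproof}
By enlarging $C$, we may assume that $r$ is large. Put $\rho=\min(\lambda,3)$ and $\delta=r^{-6/25}$. In the real span of group $i$ choose $A_{i1},\ldots,A_{i\rho}$, orthonormal for $\re\tr(A^HB)$, such that $A_i:=A_{i1}$ has $\|A_i\|_{\rm op}^2\leq1/r$. Define
\[
V_i=[A_{i1}h,\ldots,A_{i\rho}h],\qquad Q_i=\re(V_i^HV_i),\qquad F_i=(Q_i+\delta I_\rho)^{-1},
\]
\[
W_i=V_iF_iV_i^H,\qquad W=\sum_i\E W_i,\qquad Z=\sum_iA_iA_i^H .
\]
The $(u,v)$ entry of $Q_i$ is $M_{uv}[h]$, where $M_{uv}$ is the Hermitian part of $A_{iu}^HA_{iv}$. Thus $\E Q_i=I_\rho$, $\|M_{uv}\|\leq1$ and $\|M_{1v}\|\leq r^{-1/2}$.

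For $y\in\mathbb{C}^T$ put $\beta_i(y)=\re(V_i^Hy)$. The number $\beta_i(y)^{\mathsf T}F_i\beta_i(y)$ is at most the squared norm of the projection of $y$ on the real span of the columns of $V_i$. These spans are mutually orthogonal for $\re\langle\cdot,\cdot\rangle$, so
\begin{equation}\label{gbessel}
\sum_i\beta_i(y)^{\mathsf T}F_i\,\beta_i(y)\leq\|y\|^2 .
\end{equation}
Adding \eqref{gbessel} for $y$ and for $jy$ shows that $0\preceq W\preceq2I_T$.

\smallskip
\noindent\textit{Claim 1}: $\tr W\geq(\rho-C\delta^{1/12})g$.

The first row of $Q_i$ is within $Cr^{-1/2}$ of $(1,0,\ldots,0)$ in $L^3$. Hence $\E\det Q_i\geq\E\det Q_i'-Cr^{-1/2}$, where $Q_i'$ is $Q_i$ without its first row and column. For $\rho\leq2$ we have $\E\det Q_i'=1$. For $\rho=3$, put $X=A_{i2}^HA_{i3}$. Then $\|X\|\leq1$ and
\[
|\tr X^2|=|\tr(A_{i3}A_{i2}^H)^2|\leq\|A_{i3}A_{i2}^H\|^2=\tr(M_{22}M_{33}).
\]
By Lemma~\ref{gauss}(1),
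\[
\E\det Q_i'=1+\tr(M_{22}M_{33})-\tfrac12\big(\|X\|^2+\re\tr X^2\big)\geq\tfrac12 .
\]
So $\|\det Q_i\|_{L^2}\geq\frac14$ for large $r$, and Lemma~\ref{gauss}(3) gives $\Pr(\det Q_i\leq\sqrt\delta)\leq C\delta^{1/12}$. Now $\rho-\tr W_i=\delta\tr F_i$ is always at most $3$, and it is at most $\sqrt\delta\,\tr\adj Q_i$ when $\det Q_i>\sqrt\delta$. Taking expectations proves the claim.

\smallskip
\noindent\textit{Claim 2}: $\tr(ZW)\leq(1+C\delta^{-2}r^{-1/2})g$.

We have $\tr(ZW)=\sum_{l,i}\E\tr(A_l^HW_iA_l)$, and each term with $l=i$ is at most $3/r$. For $l\neq i$ write $A_l^HA_{iu}=jG_u$ with $G_u$ Hermitian. Let $s,\tau\in\mathbb{R}^\rho$ have entries $s_u=G_u[h]$ and $\tau_u=\tr G_u$. We suppress their dependence on $(l,i)$. Then $s=\beta_i(jA_lh)$ and
\[
\tr(A_l^HW_iA_l)=\sum_{u,v}(F_i)_{uv}\re\langle G_uh,G_vh\rangle=\sum_{u,v}(F_i)_{uv}\,\partial_{G_u}s_v .
\]
By Lemma~\ref{gauss}(4),
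\begin{equation}\label{ibp}
\E\,s^{\mathsf T}F_is\geq\E\,(s-\tau)^{\mathsf T}F_i(s+\tau)
=\E\tr(A_l^HW_iA_l)+\sum_{u,v}\E\,(\partial_{G_u}F_i)_{uv}(s_v+\tau_v).
\end{equation}
For fixed $l$, \eqref{gbessel} shows that the left sides add up, over $i\neq l$, to at most $\E\|A_lh\|^2=1$. It remains to show that, for fixed $i$, the last terms of \eqref{ibp} add up over $l\neq i$ to at most $C\delta^{-2}r^{-1/2}$ in absolute value.

We have $\|\partial_{G_u}F_i\|\leq\delta^{-2}\|\partial_{G_u}Q_i\|$. The $(v,w)$ entry of $\partial_{G_u}Q_i$ is $\re\langle M_{vw}h,G_uh\rangle$, whose modulus is at most $|\langle A_lM_{vw}h,A_{iu}h\rangle|$. As $l$ varies, the vectors $A_lM_{vw}h$ are orthogonal for $\re\langle\cdot,\cdot\rangle$ and have squared norm at most $\|M_{vw}h\|^2/r$. So \eqref{bessel} gives
\[
\sum_{l\neq i}\E\|\partial_{G_u}Q_i\|^2\leq\frac2r\sum_{v,w}\E\|M_{vw}h\|^2\|A_{iu}h\|^2\leq\frac Cr .
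\]
Also, the Cauchy--Schwarz inequality and \eqref{four} give $\E s_v^2\leq4\,\E(s_v^2/\|A_lh\|^2)$. Since $\tau_v=\E s_v$, another use of \eqref{bessel} yields
\[
\sum_{l\neq i}\E(s_v+\tau_v)^2\leq4\sum_{l\neq i}\E s_v^2\leq32\,\E\|A_{iv}h\|^2=32 .
\]
The required estimate follows from the last two displays by the Cauchy--Schwarz inequality.

\smallskip
\noindent\textit{Claim 3}: $T\geq\frac12\tr W+\frac32g-\tr(ZW)-\frac32(\delta+r^{-1/2})g$.

Put
\[
Z'=\sum_i\E\frac{A_ihh^HA_i^H}{\|A_ih\|^2+\delta}.
\]
Any positive definite matrix $P$ satisfies $P^{-1}\succeq\diag(1/P_{11},0,\ldots,0)$. Hence $0\preceq Z'\preceq W$. For a unit eigenvector $y$ of $W$ with eigenvalue $x\in[0,2]$, the number $z=Z'[y]$ thus lies in $[0,x]$, and
\[
\tfrac x2+z\big(\tfrac32-x\big)\leq\max\big(\tfrac x2,\,2x-x^2\big)\leq1 .
\]
Summing over an orthonormal eigenbasis gives $T\geq\frac12\tr W+\tr\big(Z'(\frac32I_T-W)\big)$. The trace norm of $Z-Z'$ is at most $\sum_i\E\big|\|A_ih\|^2+\delta-1\big|\leq(\delta+r^{-1/2})g$. Since $\|\frac32I_T-W\|_{\rm op}\leq\frac32$ and $\tr Z=g$, the claim follows.

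\smallskip
As $\delta^{1/12}=\delta^{-2}r^{-1/2}=r^{-1/50}$, the three claims give $T/g\geq\frac{\rho+1}2-Cr^{-1/50}$.

For tightness we give full-diversity codes of stable rank $n$, for all large $n$. For $\lambda=1$ take the rate-$\frac12$ CODs of \cite{TJC}, and for $\lambda=2$ use Lemma~\ref{constr}. For $3\leq\lambda\leq2n+1$, start with a rate-$\frac12$ COD, which carries real symbols $x_{11},\ldots,x_{g1}$ in $g$ rows. For each $i$, append one row that carries $x_{i2},\ldots,x_{i\lambda}$ in distinct real or imaginary parts of its entries. The code is $\lambda$-real-symbol decodable and has $T=2g$, so its rate is $\lambda/4$. It has full diversity if the points of each group's signal set have distinct first coordinates.
\end{IEEEproof}

Multiplying all weight matrices on the right by one invertible matrix preserves HR-orthogonality. So Theorem~\ref{thm3} applies with $r=n$ whenever the groups contain matrices with a common positive definite Gram matrix. This covers every full-diversity code in which all groups contribute the same matrix-valued quadratic form to $S^HS$.

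\section{Discussion and Concluding Remarks}\label{sec6}

For $n=2^a$ with $a$ large, the maximum rate of a unitary-weight SSD code is $\frac a{2^{a-1}}$ at minimum delay \cite{KSR}, and it is $\frac{2n}{3n-4}$ when the delay is free. By Theorem~\ref{thm3}, non-unitary weights cannot raise the limit $\frac23$ for codes of growing stable rank, and for double-symbol decodable codes ($\lambda=4$) the corresponding limit is exactly $1$.

The natural complete statement would be that the rate $\frac{2m}{3m-2}$ of Lemma~\ref{constr} is optimal among all full-diversity SSD codes for every $n\geq3$. We have not proved this. The following questions remain.
\begin{enumerate}
\item Is $R^*(n)=\frac{2m}{3m-2}$ for all $n\geq7$? Theorem~\ref{thm1} leaves a gap of order $n^{-2}$ for odd $n$, and its constant $n_0$ is far above practical numbers of antennas.
\item Can the stable-rank condition in Theorem~\ref{thm3} be replaced by full diversity alone? Theorem~\ref{thm2} needs no condition on singular values, but the proofs of Theorems~\ref{thm1} and~\ref{thm3} do.
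\item What is the least delay at which the rate $\frac{2n}{3n-4}$ is attained?
\end{enumerate}

\end{document}
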